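\documentclass[reqno,a4paper,11pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\D}{\mathbb{D}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\om}{\omega}
\newcommand{\z}{\zeta}
\newcommand{\ho}{\widehat{\omega}}
\newcommand{\hs}{\widehat{\sigma}}

\begin{document}

\title[Two weight inequality for maximal Bergman projection]{A short proof of the
radial two weight inequality for maximal Bergman projection}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Korhonen, Pel\'aez and R\"atty\"a described the boundedness and the norm of the
maximal Bergman projection $P^+_\om:L^p_\nu\to L^p_\eta$ by a Muckenhoupt-type
condition, when $\om$ and $\nu$ are regular radial weights and $\eta$ is reverse
doubling. We give a short, self-contained proof of their theorem, which needs no
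doubling hypothesis on $\eta$. The kernel is estimated by the Cauchy--Schwarz
inequality and Parseval's identity, and $P^+_\om$ is then dominated by a product
of two Hardy operators, only one of which has to be mapped into $L^p_\eta$. Their
companion result on the Bergman projection $P_\om$ is obtained as well.
\end{abstract}

\maketitle

\section{Introduction and main results}

By a radial weight we mean a measurable function $\om:[0,1)\to[0,\infty)$ whose
tails $\ho(r)=\int_r^1\om(s)\,ds$ are positive and finite for $0\le r<1$. It is
extended to the unit disc $\D$ by $\om(z)=\om(|z|)$, and its moments are
$\om_x=\int_0^1s^x\om(s)\,ds$. We write $L^p_\om=L^p(\D,\om\,dA)$, where $dA$ is
area measure normalized by $A(\D)=1$. The analytic functions in $L^2_\om$ form
the Bergman space $A^2_\om$. The monomials are an orthogonal basis of this space,
so its reproducing kernel is $B^\om_z(\z)=B(\overline z\z)$, where
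\[
B(z)=\sum_{n=0}^\infty b_nz^n,\qquad b_n=\frac1{2\om_{2n+1}}.
\]
The Bergman projection and the maximal Bergman projection are
\[
P_\om(f)(z)=\int_\D f\,\overline{B^\om_z}\,\om\,dA,\qquad
P^+_\om(f)(z)=\int_\D f\,|B^\om_z|\,\om\,dA,\qquad z\in\D.
\]

This note concerns the boundedness of $P^+_\om:L^p_\nu\to L^p_\eta$ for radial
weights $\om,\nu,\eta$. A radial weight $w$ is called regular, written $w\in\R$,
if for some $K\ge1$
\begin{equation}\label{eq:regular}
K^{-1}\widehat w(r)\le(1-r)w(r)\le K\widehat w(r),\quad 0\le r<1.
\end{equation}
The case $\om,\nu\in\R$, $\eta=\nu$, was settled by Pel\'aez and
R\"atty\"a~\cite{PR16}, who later treated the one weight problem for doubling
weights~\cite{PR21}. Korhonen, Pel\'aez and R\"atty\"a \cite[Theorem~1]{KPR}
proved the following two weight theorem under the additional assumption that
$\eta$ is reverse doubling, that is,
$\widehat\eta(r)\ge C\widehat\eta\left(1-\frac{1-r}{\lambda}\right)$ for some
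$C,\lambda>1$ and all $0\le r<1$. To state it, put
\[
\sigma=\left(\frac{\om}{\nu^{1/p}}\right)^{p'},\qquad
\hs(r)=\int_r^1\sigma(s)\,ds,\qquad
\kappa=\left(\frac{\eta_1}{\eta_0}\right)^{\frac1p}\in(0,1).
\]

\begin{theorem}\label{th:main}
Let $1<p<\infty$ and $\om,\nu\in\R$, and let $\eta$ be any radial weight. Then
$P^+_\om:L^p_\nu\to L^p_\eta$ is bounded if and only if
\[
M_p(\om,\nu,\eta)=\sup_{0<r<1}
\left(\int_0^r\frac{\eta(s)}{\ho(s)^p}\,ds\right)^{\frac1p}
\hs(r)^{\frac1{p'}}<\infty.
\]
The norm is comparable to this quantity. More precisely,
\[
\kappa M_p(\om,\nu,\eta)\lesssim\|P^+_\om\|_{L^p_\nu\to L^p_\eta}
\lesssim M_p(\om,\nu,\eta),
\]
with constants depending only on $p$ and on the constants in \eqref{eq:regular}
for $\om$ and $\nu$.
\end{theorem}

The factor $\kappa$ only accounts for the difference between $ds$ and $s\,ds$
near the origin. Some such factor is needed: for $\om=\nu\equiv1$ and
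$\eta=1+N^2\chi_{[0,1/N]}$ the norm stays bounded as $N\to\infty$, while
$M_p(\om,\nu,\eta)$ does not.

The proof in \cite{KPR} starts from the kernel estimates of
\cite[Theorem~1]{PR16}. It obtains the sufficiency from a Schur-type test with
an auxiliary weight, a technical integral lemma and separate estimates of
several terms. We use none of these. Our argument has two parts.

The first part is a direct proof of the one kernel estimate that is needed: the
$L^1$-mean of $B$ on $|z|=r$ is comparable to $1/\ho(r)$. This is a special case
of \cite[Theorem~1]{PR16}. A more direct route to the upper estimates of
\cite{PR16} was recently found by Pennanen, R\"atty\"a, Wang and Wu~\cite{PRWW}.
It passes through a pointwise bound, proved with differences of high order and
Fa\`a di Bruno's formula; see also Li and Wang~\cite{LW}. For the $L^1$-mean,
first differences are enough. We write $B'=(1-z)^{-1}\cdot(1-z)B'$ and estimate
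both factors in $L^2$. This is the classical device behind the Carlson--Beurling
inequality. Multiplication of the kernel by powers of $1-z$ is also used in
\cite{PRH,PRWW}.

The second part is a factorization. The kernel estimate dominates the circular
$L^p$-means of $P^+_\om(f)$ by the product $HH^\star$ of the Hardy operators
\[
H(G)(r)=\frac1{\ho(r)}\int_r^1G(t)\om(t)\,dt,\qquad
H^\star(F)(t)=\int_0^tF(s)\frac{\om(s)}{\ho(s)}\,ds.
\]
Regularity makes $H^\star$ bounded on $L^p(\nu\,ds)$, whatever $\eta$ is, and
$M_p(\om,\nu,\eta)<\infty$ is Muckenhoupt's condition \cite{M} for
$H:L^p(\nu\,ds)\to L^p(\eta\,ds)$. We include the few lines that prove both
inequalities. The operator $H$ was proposed as a model for the Bergman
projection in \cite{KPR2}, where the simultaneous boundedness of $H$ and
$P^+_\om$ is noted as a consequence of \cite{KPR}. The Calder\'on operator
$H+H^\star$ is studied in the same spirit, for one weight, in \cite{MOPR}. The
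identity $H+H^\star=HH^\star$ is classical. Our point is that the product,
unlike the sum, never requires $H^\star$ to be estimated in $L^p(\eta\,ds)$.

The same preparation yields \cite[Theorem~2]{KPR}, again without the doubling
assumptions made there on $\eta$.

\begin{theorem}\label{th:P}
Let $1<p<\infty$ and $\om,\nu\in\R$, and let $\eta$ be a radial weight such that,
for some $L>0$,
\begin{equation}\label{eq:extra}
\int_0^r\frac{\eta(s)}{\ho(s)^p}\,ds\le L\frac{\widehat\eta(r)}{\ho(r)^p},
\quad 0\le r<1.
\end{equation}
Then the quantities $\|P^+_\om\|_{L^p_\nu\to L^p_\eta}$,
$\|P_\om\|_{L^p_\nu\to L^p_\eta}$, $M_p(\om,\nu,\eta)$ and
\[
N_p(\om,\nu,\eta)=\sup_{0<r<1}
\frac{\widehat\eta(r)^{\frac1p}\,\hs(r)^{\frac1{p'}}}{\ho(r)}
\]
are simultaneously finite. They are comparable, with constants depending only on
$p$, $L$, $\kappa$ and the constants in \eqref{eq:regular} for $\om$ and $\nu$.
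\end{theorem}

From now on $p'=p/(p-1)$, and $K$ is a constant for which both $\om$ and $\nu$
satisfy \eqref{eq:regular}. The notation $x\lesssim y$, or $y\gtrsim x$, means
that $x\le Cy$ with $C$ depending only on $p$ and $K$, and $x\asymp y$ means
that $x\lesssim y\lesssim x$. Integral means are denoted by
\[
m_q(r,f)=\left(\frac1{2\pi}\int_0^{2\pi}|f(re^{i\theta})|^q\,d\theta
\right)^{\frac1q}.
\]

\section{Proof of Theorem~\ref{th:main}}

We need two standard consequences of regularity. Integrating
$w(s)/\widehat w(s)\le K/(1-s)$ over $(r,t)$ gives, for $w=\om$ and $w=\nu$,
\begin{equation}\label{eq:doubling}
\widehat w(r)\le\left(\frac{1-r}{1-t}\right)^K\widehat w(t),\quad 0\le r\le t<1.
\end{equation}
Further, $(1-s^2)\om(s)\le2K\ho(s)$, and so by Fubini's theorem
\begin{equation}\label{eq:moments}
0\le\om_{2n+1}-\om_{2n+3}\le2K\int_0^1s^{2n+1}\ho(s)\,ds
=\frac{K\om_{2n+2}}{n+1}\le\frac{K\om_{2n+1}}{n+1},\quad n\ge0.
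\end{equation}
Both the lower and the upper estimate for the kernel come from these.

\begin{lemma}\label{le:kernel}
Let $\om\in\R$ and $0\le r<1$. Then
\begin{enumerate}
\item[\rm(i)] there is an integer $n=n(r)\ge0$ such that $r^n\gtrsim1$ and
$b_n\gtrsim1/\ho(r)$;
\item[\rm(ii)] $m_1(r,B)\asymp1/\ho(r)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $r<\frac12$, take $n=0$ and note that $\om_1\le\ho(0)\le2^K\ho(r)$. If
$r\ge\frac12$, take $n=\lfloor2K/(1-r)\rfloor$. Then $r^n\ge4^{-2K}$, and by
\eqref{eq:moments}
\[
\om_{2n+1}-\ho(r)\le\int_0^rs^{2n+1}\om(s)\,ds
\le\frac{\om_{2n+1}-\om_{2n+3}}{1-r}\le\frac{\om_{2n+1}}2.
\]
Hence $\om_{2n+1}\le2\ho(r)$.

(ii) The lower estimate follows from (i), because $m_1(r,B)\ge b_nr^n$. For the
upper one, put $t=(3+r)/4$. Then $t\ge\frac34$ and $t^4\ge r$, so
\eqref{eq:doubling} gives
\begin{equation}\label{eq:coefficients}
\frac1{2b_{n+1}}=\om_{2n+3}\ge t^{2n+3}\ho(t)\gtrsim r^{n/2}\ho(r),\quad n\ge0.
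\end{equation}
Now $(1-z)B'(z)=\sum_{n=0}^\infty c_nz^n$ with $c_n=b_n+(n+1)(b_{n+1}-b_n)$.
Since \eqref{eq:moments} says that $0\le(n+1)(b_{n+1}-b_n)\le Kb_{n+1}$, we have
$0\le c_n\le(K+1)b_{n+1}$. The Cauchy--Schwarz inequality, Parseval's identity,
\eqref{eq:coefficients} and \eqref{eq:regular} therefore yield
\[
m_1(r,B')\le\left(\sum_{n=0}^\infty r^{2n}\right)^{\frac12}
\left(\sum_{n=0}^\infty c_n^2r^{2n}\right)^{\frac12}
\lesssim\frac1{(1-r)\ho(r)}\lesssim\frac{\om(r)}{\ho(r)^2}.
\]
The right-hand side is the derivative of $1/\ho$. Also
$b_0\le b_1\lesssim1/\ho(r)$ by \eqref{eq:coefficients}. Thus
$m_1(r,B)\le b_0+\int_0^rm_1(s,B')\,ds\lesssim1/\ho(r)$.
\end{proof}

\subsection{Necessity}

We use Muckenhoupt's test functions, as in \cite{KPR}, after two remarks that
dispose of the factor $s$ in polar coordinates. By \eqref{eq:regular} and
\eqref{eq:doubling}, the function $\sigma$ is positive and locally bounded on
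$[0,1)$, and $\sigma(s)\asymp\sigma(0)$ on $[0,\frac34]$. Hence
$\hs(0)\lesssim\hs(\frac12)$, and so
\begin{equation}\label{eq:sigma}
\int_a^1\sigma(s)s\,ds\gtrsim\hs(a),\quad 0\le a<1.
\end{equation}
Next, if $\varphi\ge0$ is bounded and nondecreasing, then integrating
$(\varphi(r)-\varphi(s))(r-s)\ge0$ against $\eta(r)\eta(s)\,dr\,ds$ gives
Chebyshev's inequality
\begin{equation}\label{eq:chebyshev}
\int_0^1\varphi(r)\eta(r)r\,dr\ge\kappa^p\int_0^1\varphi(r)\eta(r)\,dr.
\end{equation}

For $0<a<R<1$ let
\begin{equation}\label{eq:test}
f=\left(\frac\om\nu\right)^{p'-1}\chi_{\{a<|\z|<R\}},\qquad
S=\int_a^R\sigma(s)s\,ds\in(0,\infty).
\end{equation}
On the annulus we have $f\om=f^p\nu=\sigma$. Hence $\|f\|^p_{L^p_\nu}=2S$, and by
Lemma~\ref{le:kernel}(ii)
\[
P^+_\om(f)(z)=2\int_a^Rm_1(|z|s,B)\sigma(s)s\,ds\gtrsim\frac S{\ho(a|z|)},
\quad z\in\D.
\]
If $r\le a$, then $\ho(ar)\le\ho(r^2)\le2^K\ho(r)$ by \eqref{eq:doubling}. So
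\eqref{eq:chebyshev}, with $\varphi(r)=\ho(ar)^{-p}$, gives
\[
2S\,\|P^+_\om\|^p_{L^p_\nu\to L^p_\eta}
\gtrsim S^p\int_0^1\frac{\eta(r)r}{\ho(ar)^p}\,dr
\gtrsim\kappa^pS^p\int_0^a\frac{\eta(r)}{\ho(r)^p}\,dr.
\]
Divide by $S$, let $R\to1^-$ and apply \eqref{eq:sigma}. This proves
$\kappa M_p(\om,\nu,\eta)\lesssim\|P^+_\om\|_{L^p_\nu\to L^p_\eta}$.

\subsection{Sufficiency}

Assume that $M=M_p(\om,\nu,\eta)<\infty$. Then $\hs(0)<\infty$, and so
$L^p_\nu\subset L^1_\om$ by H\"older's inequality. Thus $P^+_\om$ and $P_\om$ are
defined on all of $L^p_\nu$. By monotone convergence it is enough to estimate
$P^+_\om(f)$ for a bounded $f\ge0$ that has compact support in $\D$ and is not
zero almost everywhere. Put
\[
F(s)=s\,m_p(s,f),\qquad
G(t)=\int_0^tF(s)\frac{\om(s)}{\ho(s)}\,ds,\qquad
\Phi(r)=\int_r^1G(t)\om(t)\,dt.
\]
The function $G$ is bounded, absolutely continuous, and positive near $1$.

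We first establish the factorization. In polar coordinates,
\[
P^+_\om(f)(re^{i\theta})=\frac1\pi\int_0^1\int_0^{2\pi}
f(se^{i(\theta+t)})\,|B(rse^{it})|\,dt\,\om(s)s\,ds.
\]
Minkowski's inequality in $\theta$, Lemma~\ref{le:kernel}(ii) and the inequality
$rs\le\min\{r,s\}$ give
\begin{equation}\label{eq:factorization}
m_p(r,P^+_\om(f))\le2\int_0^1m_1(rs,B)F(s)\om(s)\,ds
\lesssim\int_0^1\frac{F(s)\om(s)}{\ho(\min\{r,s\})}\,ds=\frac{\Phi(r)}{\ho(r)}.
\end{equation}
The last identity is Fubini's theorem, since
$\ho(\min\{r,s\})\,\ho(\max\{r,s\})=\ho(r)\ho(s)$.

The inner factor $G=H^\star(F)$ is handled as in Hardy's inequality. By
\eqref{eq:regular} we have $\widehat\nu\,\om/\ho\le K^2\nu$, and so integration
by parts gives
\[
\int_0^1G^p\nu\,ds=p\int_0^1G^{p-1}F\,\frac{\om}{\ho}\,\widehat\nu\,ds
\le pK^2\int_0^1G^{p-1}F\,\nu\,ds.
\]
The left-hand side is finite, and hence H\"older's inequality yields
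\begin{equation}\label{eq:inner}
\int_0^1G^p\nu\,ds\le(pK^2)^p\int_0^1F^p\nu\,ds\lesssim\|f\|^p_{L^p_\nu}.
\end{equation}

For the outer factor we use the standard level set proof of Muckenhoupt's
inequality. The function $\Phi$ is continuous, positive and nonincreasing on
$[0,1)$, and tends to zero at $1$. So there are points
$0=r_0<r_1<r_2<\cdots$, tending to $1$, with $\Phi(r_j)=2^{-j}\Phi(0)$. If
$j\ge1$ and $r_{j-1}\le r\le r_j$, then by H\"older's inequality
\[
\Phi(r)\le\Phi(r_{j-1})=4\int_{r_j}^{r_{j+1}}G\om\,ds
\le4\,\hs(r_j)^{\frac1{p'}}
\left(\int_{r_j}^{r_{j+1}}G^p\nu\,ds\right)^{\frac1p}.
\]
Consequently,
\begin{equation}\label{eq:outer}
\begin{split}
\int_0^1\frac{\Phi^p}{\ho^p}\,\eta\,dr
&\le4^p\sum_{j=1}^\infty
\left(\int_0^{r_j}\frac{\eta}{\ho^p}\,dr\right)\hs(r_j)^{\frac p{p'}}
\int_{r_j}^{r_{j+1}}G^p\nu\,ds\\
&\le(4M)^p\int_0^1G^p\nu\,ds.
\end{split}
\end{equation}
Finally, \eqref{eq:factorization}, \eqref{eq:outer} and \eqref{eq:inner} show
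that
\[
\|P^+_\om(f)\|^p_{L^p_\eta}\le2\int_0^1m_p(r,P^+_\om(f))^p\,\eta(r)\,dr
\lesssim M^p\|f\|^p_{L^p_\nu}.
\]
This completes the proof of Theorem~\ref{th:main}.\qed

\section{Proof of Theorem~\ref{th:P}}

By $|P_\om(f)|\le P^+_\om(|f|)$, Theorem~\ref{th:main} and \eqref{eq:extra},
\[
\|P_\om\|_{L^p_\nu\to L^p_\eta}\le\|P^+_\om\|_{L^p_\nu\to L^p_\eta}
\lesssim M_p(\om,\nu,\eta)\le L^{\frac1p}N_p(\om,\nu,\eta).
\]
The next proposition closes this chain. Its proof is a dual form of the test on
monomials in \cite{KPR}, which avoids computing the adjoint of $P_\om$.

\begin{proposition}
Let $1<p<\infty$ and $\om,\nu\in\R$, and let $\eta$ be a radial weight. Then
$\kappa N_p(\om,\nu,\eta)\lesssim\|P_\om\|_{L^p_\nu\to L^p_\eta}$.
\end{proposition}

\begin{proof}
Take $f$ and $S$ from \eqref{eq:test} and $n=n(a)$ from
Lemma~\ref{le:kernel}(i), and let $g(\z)=f(\z)(\z/|\z|)^n$. Then
$\|g\|^p_{L^p_\nu}=2S$. Only one term of the kernel contributes to $P_\om(g)$,
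and
\[
|P_\om(g)(z)|=2b_n|z|^n\int_a^Rs^{n+1}\sigma(s)\,ds
\ge2b_na^{2n}S\gtrsim\frac S{\ho(a)},\quad a\le|z|<1.
\]
Hence \eqref{eq:chebyshev}, with $\varphi=\chi_{[a,1)}$, gives
$2S\|P_\om\|^p_{L^p_\nu\to L^p_\eta}
\gtrsim\kappa^pS^p\,\widehat\eta(a)/\ho(a)^p$.
It remains to divide by $S$, let $R\to1^-$ and apply \eqref{eq:sigma}.
\end{proof}

\end{document}
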